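\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,enumitem}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\title{A short proof of the left properness of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\TOP}{\mathbf{TOP}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\id}{Id}

\begin{document}

\begin{abstract}
We give a short proof of Gaucher's left properness theorem for flows, over $k$-spaces or $\Delta$-generated spaces, with or without a separation condition. The double mapping cylinder of flows is built from sums of finite products of path spaces, so it preserves weak equivalences. A pushout along a cofibration is a homotopy retract of it. All cofibrations are treated at once, with no calculation of a cell attachment, no Reedy model structure and no transfinite induction.
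\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presentation}

Gaucher introduced flows in \cite{model3} as models of concurrent processes. A flow has a set of states, a space of execution paths between any two states, and an associative composition without identities. In the q-model structure, a weak equivalence is a map which is bijective on states and a weak homotopy equivalence on paths. The following theorem is \cite[Theorem~5.6]{LP}, where it is proved over four categories of topological spaces. We give a new proof which covers all four.

\begin{thmN}[Corollary~\ref{main}]
Every pushout of a weak equivalence of flows along a q-cofibration is a weak equivalence.
\end{thmN}

The difficulty is that a pushout creates new composites, subject to relations, and that the path spaces need not be cofibrant. The proof in \cite{LP}, which repairs the one in \cite{2eme}, proceeds one cell at a time. It constructs a Reedy category, identifies the path space of a cell attachment with a colimit over it, calculates the latching maps, and compares homotopy colimits in two model structures by means of \cite{DI}. The identification of two states is a separate case. Transfinite compositions then require a study of relative-$T_1$ inclusions. The recent extension to Moore flows \cite{Moore} follows the same plan. For enriched categories with a fixed set of objects, and many similar structures, Batanin and Berger \cite{BB} prove left properness by another cellular argument, in which each cell attachment is filtered as in \cite{SS}.

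We do not decompose the cofibration, and we never describe the paths of the pushout. The only colimit of flows to be calculated is the easy one, in which states are identified. There are three steps.
\begin{enumerate}[leftmargin=*]
\item After an identification of states, the paths are reduced words. The new path space is a sum of finite products of the old ones.
\item The double mapping cylinder of $A\leftarrow U\to V$ is the realization of a simplicial flow, obtained in each degree from $A\sqcup U\sqcup\dots\sqcup U\sqcup V$ by identifying states. It follows that it preserves weak equivalences.
\item If $U\to V$ has the homotopy extension property, then the pushout is a homotopy retract of the double mapping cylinder, compatibly with a map $A\to A'$.
\end{enumerate}
Only the setting is taken from \cite{LP}. Beyond textbook material, we quote one result without proof: the realization of semisimplicial spaces preserves weak homotopy equivalences (Theorem~\ref{realization}). It is a standard statement about spaces alone, and it takes the place of the theorem of \cite{DI}.

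The ingredients have well-known sources. Reducing left properness to the invariance of coproducts by a simplicial argument is an idea of Dwyer and Kan \cite{DK}, which Rezk extended to simplicial algebras \cite[Section~9]{Rezk}. These are the closest precedents for our method. The simplicial model of the double mapping cylinder is the bar construction used for ring spectra in \cite[Chapter~VII]{EKMM}. Step~(1) adapts the normal form in a free product of semigroups; products of path spaces are already used to treat the identification of two states in the proof of \cite[Theorem~7.4]{2eme}. Step~(3) is one half of a classical argument for spaces. What is added here is the observation that these ideas apply directly to topological flows, without cofibrancy hypotheses and with varying sets of states, and that together they remove the cellular analysis.

\subsection*{Outline of the paper}
\begin{itemize}[leftmargin=*]
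\item Section~\ref{spaces} recalls the facts we need about geometric realization.
\item Section~\ref{states} recalls flows and describes the identification of states.
\item Section~\ref{cylinder} constructs the double mapping cylinder and proves its invariance.
\item Section~\ref{proper} deduces left properness.
\item Appendix~\ref{separation} contains a point-set verification for the two separated categories.
\end{itemize}

\subsection*{Notations and terminology}
\begin{itemize}[leftmargin=*]
\item $\Top$ is the category of $k$-spaces, of weakly Hausdorff $k$-spaces, of $\Delta$-generated spaces, or of $\Delta$-Hausdorff $\Delta$-generated spaces. A \emph{space} is an object of $\Top$.
\item $\Top$ is bicomplete and cartesian closed, with internal hom $\TOP(-,-)$. Products are taken in $\Top$.
\item $[n]=\{0<\dots<n\}$. All maps between such ordered sets are nondecreasing.
\item $\Delta^n$ is the topological $n$-simplex and $\Delta[n]$ is the simplicial one. We identify $\Delta^1$ with $I=[0,1]$, the vertex $k$ corresponding to the number $k$.
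\item A map $\theta:[m]\to[n]$ acts by $\theta^*$ on simplicial objects and by $\theta_*$ on simplices.
\end{itemize}

\section{Topological spaces}
\label{spaces}

In each of the four categories, every object is a $k$-space, sums are disjoint unions, and $Z\times\Delta^n$ has the usual product topology. Sums and finite products of weak homotopy equivalences are weak homotopy equivalences.

The realization of a simplicial space $K$ is the coend $|K|=\int^n K_n\times\Delta^n$ in $\Top$. Its points are the classes $[x,\tau]$ of the pairs $(x,\tau)\in K_n\times\Delta^n$. We recall the proof of the following classical fact (see \cite[Theorem~11.5]{May}), to make clear that it holds in all four categories.

\begin{prop}\label{product}
For all simplicial spaces $K$ and $L$, the map $|K\times L|\to|K|\times|L|$ taking $[(x,y),\tau]$ to $([x,\tau],[y,\tau])$ is a homeomorphism.
\end{prop}

\begin{proof}
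By cartesian closedness, both sides preserve colimits in each variable and commute with the product by a fixed space. Every simplicial space is a colimit of simplicial spaces of the form $Z\times\Delta[n]$. We are reduced to the homeomorphism $|\Delta[m]\times\Delta[n]|\cong\Delta^m\times\Delta^n$, which is the usual triangulation of a product of simplices.
\end{proof}

A \emph{semisimplicial space} $N$ has operators $\delta^*$ only for the injections $\delta:[m]\to[n]$. Let $\|N\|$ be the quotient of $\bigsqcup_n N_n\times\Delta^n$ by the relations $(x,\delta_*\tau)\sim(\delta^*x,\tau)$, with the quotient topology. It belongs to $\Top$ (Proposition~\ref{separated}).

\begin{thm}[{\cite[Theorem~2.2]{ERW}}]\label{realization}
Let $N\to N'$ be a map of semisimplicial $k$-spaces which is a weak homotopy equivalence in each degree. Then $\|N\|\to\|N'\|$ is a weak homotopy equivalence.
\end{thm}

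No separation condition is assumed in \cite{ERW}, so the theorem applies in $\Top$. Its proof is a short induction on skeleta, using the gluing theorem for a cover by two open sets.

\begin{defn}
A simplicial space $K$ is \emph{free} on a semisimplicial subspace $N$ if, for all $n$, the map
\[
\bigsqcup_{\sigma:[n]\twoheadrightarrow[m]}N_m\longrightarrow K_n,\qquad(\sigma,x)\longmapsto\sigma^*x,
\]
is a homeomorphism. The sum runs over all surjections with source $[n]$.
\end{defn}

\begin{prop}\label{free}
If $K$ is free on $N$, then the inclusion induces a homeomorphism $\|N\|\cong|K|$.
\end{prop}

\begin{proof}
The sum above is the formula for the left adjoint of the forgetful functor from simplicial to semisimplicial spaces (see \cite[Section~1.1]{ERW}). So for every space $Z$, restriction is a bijection from the simplicial maps $K\to\TOP(\Delta^\bullet,Z)$ to the semisimplicial maps $N\to\TOP(\Delta^\bullet,Z)$. These are the maps $|K|\to Z$ and $\|N\|\to Z$ respectively, and the Yoneda lemma applies.
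\end{proof}

\section{Identifying states in a flow}
\label{states}

\begin{defn}[\cite{model3}]
A \emph{flow} $Y$ is given by a set $Y^0$ of states, spaces $\P_{\alpha,\beta}Y$ of paths for $\alpha,\beta\in Y^0$, and continuous associative compositions
\[
*:\P_{\alpha,\beta}Y\times\P_{\beta,\gamma}Y\longrightarrow\P_{\alpha,\gamma}Y.
\]
Put $\P Y=\bigsqcup_{\alpha,\beta}\P_{\alpha,\beta}Y$. A map of flows $f$ is a set map $f^0$ on states and a continuous map $\P f$ on paths, preserving sources, targets and composition.
\end{defn}

In the \emph{q-model structure} \cite{model3,QHM}, the map $f$ is a weak equivalence if $f^0$ is bijective and $\P f$ is a weak homotopy equivalence. It then induces a weak homotopy equivalence on each $\P_{\alpha,\beta}$. It is a fibration if $\P f$ is a Serre fibration. The \emph{q-cofibrations} are the maps with the left lifting property with respect to the trivial fibrations.

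A set is regarded as a flow without paths. Sums of flows are disjoint unions. The functor $Y\mapsto Y^0$ preserves colimits: its right adjoint equips a set with exactly one path for each ordered pair of elements.

Let $Y$ be a flow and let $\varphi:Y^0\to S$ be a set map. Denote by $\varphi_!Y$ the pushout of $S\leftarrow Y^0\to Y$. Its set of states is $S$. A \emph{chain} is a sequence $(\alpha_1,\beta_1,\dots,\alpha_r,\beta_r)$ of states of $Y$, with $r\geq1$, such that
\[
\beta_k\neq\alpha_{k+1}\quad\text{and}\quad\varphi(\beta_k)=\varphi(\alpha_{k+1})\qquad\text{for }1\leq k<r.
\]

\begin{prop}\label{words}
Composition in $\varphi_!Y$ induces a homeomorphism
\begin{equation}\label{sum}
\bigsqcup_{\text{chains}}\P_{\alpha_1,\beta_1}Y\times\dots\times\P_{\alpha_r,\beta_r}Y\ \cong\ \P(\varphi_!Y).
\end{equation}
\end{prop}

The points $(y_1,\dots,y_r)$ of the left-hand side are called \emph{words}, and the $y_k$ are their \emph{letters}.

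\begin{proof}
Define a flow $W$ with set of states $S$ and with the left-hand side as path space. A word goes from $\varphi(\alpha_1)$ to $\varphi(\beta_r)$. To compose two words, concatenate them, and if the two letters meeting at the junction are composable in $Y$, replace these letters by their composite. The result is a word. The rule is continuous, since the same case applies throughout a product of two summands. In a product of three words, the case which applies at one junction is not affected by what is done at the other one. The two junctions share a letter only when the middle word has length one, and then the associativity of $Y$ applies. So the rule is associative.

The words of length one give a map $Y\to W$ equal to $\varphi$ on states. Let $h:Y\to T$ be a map of flows and let $\psi:S\to T^0$ satisfy $\psi\varphi=h^0$. Every word is the composite of its letters. So a map $W\to T$ extending $h$ and $\psi$ must take $(y_1,\dots,y_r)$ to $h(y_1)*\dots*h(y_r)$. This formula is well defined and continuous, and it preserves composition because $h$ does. Hence $W$ is the pushout.
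\end{proof}

The description is functorial in the following sense. Let $h:Y\to Y'$ be a map of flows compatible with set maps $\varphi$ and $\varphi'$ to $S$. The induced map $\varphi_!Y\to\varphi'_!Y'$ applies $h$ to each letter, and then composes the adjacent letters which are composable in $Y'$. If $h^0$ is injective, there are no such letters, and the map acts letter by letter.

\section{Path space of the double mapping cylinder}
\label{cylinder}

In this section and the next one, we fix a diagram of flows
\begin{equation}\label{squares}
\vcenter{\xymatrix@C=4em@R=3em{
U\ar[r]^-{g}\ar[d]_-{i}&A\ar[r]^-{f}\ar[d]^-{j_A}&A'\ar[d]^-{j'_A}\\
V\ar[r]^-{j_V}&X\ar[r]^-{\widehat f}&X'
}}
\end{equation}
in which both squares are pushouts and $f$ is a weak equivalence. For now, $i$ is arbitrary. The set map $\widehat f^{\,0}$ is a pushout of a bijection, and we use it to identify $X^0$ and $X'^0$ with one set $S$.

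Call a map $c:[n]\to[1]$ a \emph{colour} of degree $n$. There are two constant colours, and $n$ nonconstant ones $c_1,\dots,c_n$, where $c_k(l)=1$ if and only if $l\geq k$. Let $Y(c)$ be $A$ if $c$ is constant at $0$, $V$ if $c$ is constant at $1$, and $U$ otherwise. Put
\[
Y_n=\bigsqcup_{c:[n]\to[1]}Y(c)=A\sqcup\underbrace{U\sqcup\dots\sqcup U}_{n}\sqcup V.
\]
For $\theta:[m]\to[n]$, let $\theta^*:Y_n\to Y_m$ send $Y(c)$ to $Y(c\theta)$. It does so by $g$ or by $i$ if $c$ is nonconstant and $c\theta$ is constant at $0$ or at $1$ respectively, and by the identity otherwise. This makes $Y_\bullet$ a simplicial flow. The maps $j_A$, $j_Ag=j_Vi$ and $j_V$ define maps $\varepsilon_n:Y_n\to X$ with $\varepsilon_m\theta^*=\varepsilon_n$. Now identify states as they are identified in $X$:
\[
B_n=(\varepsilon_n^0)_!Y_n.
\]
We obtain a simplicial flow $B_\bullet$ with constant set of states $S$. The $\varepsilon_n$ induce maps $B_n\to X$, still denoted by $\varepsilon_n$.

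\begin{defn}
The \emph{double mapping cylinder} of $g$ and $i$ is the flow $M$ given by
\[
M^0=S,\qquad\P_{\alpha,\beta}M=|\P_{\alpha,\beta}B_\bullet|,\qquad[x,\tau]*[y,\tau]=[x*y,\tau].
\]
\end{defn}

By Proposition~\ref{product}, this composition is well defined and continuous. It is associative because, by the same proposition, any three paths can be represented with a common $\tau$. We have $\P M=|\P B_\bullet|$, since realization preserves sums.

We will not need a universal property of $M$, but only the following maps. The formula $p[x,\tau]=\varepsilon_n(x)$ defines a map of flows $p:M\to X$. Each $\tau\in\Delta^n$ defines a map of flows $B_n\to M$ by $x\mapsto[x,\tau]$. In degree $0$, this gives maps $m_A:A\to M$ and $m_V:V\to M$. In degree $1$, the summand $U$ of $Y_1$ gives maps $H_\tau:U\to M$ for $\tau\in I$. They agree on states, and $H_\tau(x)$ is continuous in $(x,\tau)$. By construction,
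\begin{equation}\label{cone}
H_0=m_Ag,\quad H_1=m_Vi,\quad pm_A=j_A,\quad pm_V=j_V,\quad pH_\tau=j_Ag.
\end{equation}
Primes denote the same constructions for the outer rectangle of \eqref{squares}, that is, for $fg$ and $i$. The map $f$ induces a simplicial map $Y_\bullet\to Y'_\bullet$, hence a map of flows $F:M\to M'$, and
\begin{equation}\label{natural}
Fm_A=m'_Af,\quad Fm_V=m'_V,\quad FH_\tau=H'_\tau,\quad p'F=\widehat fp.
\end{equation}

\begin{thm}\label{invariance}
The map $\P F:\P M\to\P M'$ is a weak homotopy equivalence.
\end{thm}

\begin{proof}
By Proposition~\ref{words}, a path of $B_n$ is a word. Each letter lies in one summand $Y(c)$, and we call $c$ its colour. Let $N_n\subset\P B_n$ consist of the words in which every nonconstant colour occurs. The colours of a word can be read from its chain, so $N_n$ is a sum of summands of \eqref{sum}. We claim that $\P B_\bullet$ is free on $N$.

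\emph{Faces.} Let $\delta:[m]\to[n]$ be injective. Two letters which are composable in $Y_m$ have the same colour, and so does their composite. The colours of $\delta^*w$ are therefore exactly the $c\delta$, where $c$ runs over the colours of the word $w$. Since $c_{\delta(k)}\delta=c_k$ for $1\leq k\leq m$, we get $\delta^*N_n\subset N_m$.

\emph{Degeneracies.} Let $\sigma:[n]\to[m]$ be surjective. The map $c\mapsto c\sigma$ is injective and preserves nonconstant colours. So $\sigma^*$ identifies $Y_m$ with the sum of the summands $Y(c\sigma)$ of $Y_n$. It therefore maps $N_m$ homeomorphically onto the space of those words whose set of nonconstant colours is exactly
\[
\{c\sigma\mid c\text{ nonconstant}\}=\{c_k\mid\sigma(k-1)<\sigma(k)\}.
\]
Every subset of $\{c_1,\dots,c_n\}$ has this form for exactly one surjection $\sigma$. These spaces of words are open and closed in $\P B_n$, so the claim follows.

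The same holds for $\P B'_\bullet$ and $N'$. The map $Y_n\to Y'_n$ is a weak equivalence which preserves colours and is compatible with the maps to $S$. It thus induces a bijection on chains, and by \eqref{sum} the map $N_n\to N'_n$ is a sum of finite products of weak homotopy equivalences. Proposition~\ref{free} identifies $\P F$ with $\|N\|\to\|N'\|$, which is a weak homotopy equivalence by Theorem~\ref{realization}.
\end{proof}

\section{Left properness}
\label{proper}

For a flow $T$, let $T^I$ be the flow with the same states, with $\P_{\alpha,\beta}(T^I)=\TOP(I,\P_{\alpha,\beta}T)$, and with pointwise composition. A \emph{homotopy} is a map $G:V\to T^I$. Equivalently, it is a family of maps of flows $G_\tau:V\to T$, for $\tau\in I$, which agree on states and such that $G_\tau(x)$ is continuous in $(x,\tau)$. The family $H$ above is an example.

\begin{defn}
A map of flows has the \emph{homotopy extension property} if it has the left lifting property with respect to the evaluation $T^I\to T$ at $1$, for every flow $T$.
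\end{defn}

This evaluation is the identity on states. On paths, it is a Hurewicz fibration and a homotopy equivalence. So it is a trivial fibration, and every q-cofibration has the homotopy extension property.

\begin{thm}\label{hep}
In \eqref{squares}, suppose that $i$ has the homotopy extension property. Then $\widehat f$ is a weak equivalence.
\end{thm}

\begin{proof}
Since $H_1=m_Vi$, there is a homotopy $G:V\to M^I$ with
\[
G_\tau i=H_\tau,\qquad G_1=m_V.
\]
We have $G_0i=m_Ag$ by \eqref{cone}. So $m_A$ and $G_0$ define a map $e:X\to M$ on the pushout.

Again by \eqref{cone}, we have $pG_\tau i=j_Ag$ for all $\tau$. So the constant homotopy at $j_A$ and the homotopy $(pG_\tau)$ agree on $U$, and they define a map $X\to X^I$. At time $0$ it restricts to $j_A=pm_A$ on $A$ and to $pG_0$ on $V$. At time $1$ it restricts to $j_A$ and to $pm_V=j_V$. It is therefore a homotopy from $pe$ to $\id_X$.

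By \eqref{natural}, the homotopy $G'_\tau=FG_\tau$ satisfies $G'_\tau i=H'_\tau$ and $G'_1=m'_V$. The same construction, applied to this choice of $G'$, gives $e':X'\to M'$ with $p'e'$ homotopic to $\id_{X'}$. The maps $e'\widehat f$ and $Fe$ both restrict to $m'_Af$ on $A$ and to $FG_0$ on $V$, so they are equal. We obtain a commutative diagram
\[
\xymatrix@C=4em@R=3em{
\P X\ar[r]^-{\P e}\ar[d]_-{\P\widehat f}&\P M\ar[r]^-{\P p}\ar[d]^-{\P F}&\P X\ar[d]^-{\P\widehat f}\\
\P X'\ar[r]^-{\P e'}&\P M'\ar[r]^-{\P p'}&\P X'
}
\]
whose horizontal composites are homotopic to the identities.

A continuous map is a weak homotopy equivalence if and only if it induces a bijection on the sets $[Z,-]$ of homotopy classes, for every CW-complex $Z$. The diagram shows that $[Z,\P\widehat f]$ is a retract of $[Z,\P F]$, which is a bijection by Theorem~\ref{invariance}. A retract of a bijection is a bijection. Hence $\P\widehat f$ is a weak homotopy equivalence, and we already know that $\widehat f$ is bijective on states.
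\end{proof}

\begin{cor}\label{main}
For each of the four choices of $\Top$, flows with their q-model structure form a left proper model category.
\end{cor}

\begin{proof}
Given a q-cofibration $i:A\to V$ and a weak equivalence $f:A\to A'$, apply Theorem~\ref{hep} with $U=A$ and $g=\id_A$.
\end{proof}

\begin{rem}
The proof rests on the fact that \eqref{sum} is a topological sum: a letter cannot disappear along a continuous family of words. This is what fails for multipointed $d$-spaces, where execution paths can shrink to a constant map. Gaucher uses such a degeneration in \cite{notLP} to show that their q-model structure is not left proper.
\end{rem}

\appendix

\section{Realization and separation}
\label{separation}

Let $\B$ be the class of compact Hausdorff spaces in the case of $k$-spaces, and the class of compact intervals in the case of $\Delta$-generated spaces. Call a space \emph{separated} if every map into it from a member of $\B$ has closed image. This means weakly Hausdorff in the first case and $\Delta$-Hausdorff in the second. The next lemma is known (see \cite[Section~2]{McCord} and \cite[Appendix~B]{LP}), and we recall the usual proof.

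\begin{lem}\label{diagonal}
A $k$-space, or a $\Delta$-generated space, $Z$ is separated if and only if its diagonal $D$ is closed in $Z\times Z$, the product being taken in the corresponding category.
\end{lem}

\begin{proof}
Suppose that $D$ is closed, and take $a:K\to Z$ and $b:L\to Z$ with $K,L\in\B$. The set $b^{-1}(a(K))$ is the projection of the compact set $(a\times b)^{-1}(D)$, so it is closed. Since $b$ is arbitrary, $a(K)$ is closed.

Suppose that $Z$ is separated, and take $a,b:K\to Z$ with $K\in\B$ and $z\in K$ with $a(z)\neq b(z)$. Points of $Z$ are closed, so $z$ has a neighbourhood $J\in\B$ with $b(z)\notin a(J)$. Then $J\setminus b^{-1}(a(J))$ is a neighbourhood of $z$ on which $a$ and $b$ never agree. Thus $(a,b)^{-1}(D)$ is closed for all $a$ and $b$, and $D$ is closed.
\end{proof}

\begin{prop}\label{separated}
If $N$ is a semisimplicial object of $\Top$, then $\|N\|$ belongs to $\Top$.
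\end{prop}

\begin{proof}
Both $k$-spaces and $\Delta$-generated spaces are closed under sums and quotients, so only separation is at stake. Suppose that every $N_n$ is separated. By cartesian closedness, the product of a quotient map with itself is a quotient map. By Lemma~\ref{diagonal}, it is then enough to show that the equivalence relation defining $\|N\|$ is closed.

Two points $(x,\tau)\in N_n\times\Delta^n$ and $(x',\tau')\in N_{n'}\times\Delta^{n'}$ are equivalent if and only if there are injections $\delta:[m]\to[n]$ and $\delta':[m]\to[n']$ such that
\[
\delta^*x=\delta'^*x'\qquad\text{and}\qquad(\tau,\tau')\in(\delta_*,\delta'_*)(\Delta^m).
\]
The condition is clearly sufficient. For the converse, write $\tau=\delta_*\omega$ with $\delta$ injective and $\omega$ in the interior of its simplex. This expression is unique, and the pair $(\delta^*x,\omega)$ is unchanged by the generating relations.

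For fixed $n$ and $n'$ there are finitely many pairs $(\delta,\delta')$. Each defines a closed set, since $N_m$ has closed diagonal and $\Delta^m$ is compact.
\end{proof}

\end{document}
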